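\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Tam}{\textsc{Tam}}
\newcommand{\horiz}{\operatorname{horiz}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\title{Counting generalized Tamari intervals by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang and Pr\'eville-Ratelle proved that the lattices $\Tam(v)$, where $v$ ranges over the grid paths with $n$ steps, have $\frac{2(3n+3)!}{(n+2)!(2n+3)!}$ intervals in total. We give a short proof that starts from the definition of $\Tam(v)$ and uses no planar maps, trees or catalytic equations. The number of intervals with $i$ east steps and $j$ north steps is symmetric in $i$ and $j$. For fixed $i\geq 1$, it is a polynomial in $j$ of degree at most $3i$, with $2i+1$ known zeros. These properties determine it.
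\end{abstract}

\section{Background and main results}

The enumeration of intervals in Tamari lattices began with Chapoton \cite{Cha}, who found a product formula for the usual Tamari lattice. Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle \cite{BFP} extended it to the $m$-Tamari lattices. Both families are special cases of the lattice $\Tam(v)$ that Pr\'eville-Ratelle and Viennot \cite{PRV} attached to an arbitrary grid path $v$, and whose definition is recalled in Section~\ref{sec:stack}. Fang and Pr\'eville-Ratelle \cite{FPR} discovered that a product formula appears again when the intervals are counted over all $v$ of a given length.

Their proof embeds $\Tam(v)$ in the usual Tamari lattice, passes through decorated trees to non-separable planar maps, and concludes with Tutte's enumeration of these maps \cite{Tut}. They also show that intervals and maps satisfy the same equation with a catalytic variable. Several other routes are now known. Fusy and Humbert \cite{FH} use orientations of maps. Duchi and Henriet \cite{DH} use fighting fish, which Eu, Fu and Pan \cite{EFP} relate to ternary trees. Bostan, Chyzak and Pilaud \cite{BCP} solve a refined catalytic equation. The most direct bijective proof known to us is that of Fang, Fusy and Nadeau \cite{FFN}, which goes from pairs of binary trees to meandering trees, and then to blossoming trees counted by Lagrange inversion. Each of these proofs either solves a catalytic equation or transfers the problem to another family that has to be counted in its turn.

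In this article we do neither. Let $\mathrm{Int}(\Tam(v))$ be the number of intervals of $\Tam(v)$, and let $T_{i,j}$ be the sum of $\mathrm{Int}(\Tam(v))$ over all $v$ with $i$ east steps and $j$ north steps. We prove the following, where \eqref{eq:total} is Theorem~1.1 of \cite{FPR} and \eqref{eq:refined} is its known refinement (see \cite{FH}), which matches the count of non-separable maps by vertices and faces \cite{BT}.

\begin{thm}\label{thm:main}
For all $i,j\geq 0$, we have
\begin{equation}\label{eq:refined}
T_{i,j}=\frac{(2i+j+1)!\,(i+2j+1)!}{(i+1)!\,(j+1)!\,(2i+1)!\,(2j+1)!}.
\end{equation}
For all $n\geq 0$, we have
\begin{equation}\label{eq:total}
\sum_{v\in\{N,E\}^n}\mathrm{Int}(\Tam(v))=\frac{2\,(3n+3)!}{(n+2)!\,(2n+3)!}.
\end{equation}
\end{thm}

The idea is as follows. An interval can be written as a word of length $3i$ cut into $j+1$ weakly increasing blocks, and the words that occur have at most $i-1$ descents. This makes $T_{i,j}$ a polynomial in $j$ of degree at most $3i$ that vanishes at $-1,\dots,-(2i+1)$. The symmetry $T_{i,j}=T_{j,i}$ gives its values at $0,\dots,i-1$ by induction. We then know $3i+1$ values, which is exactly enough.

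Several ingredients are not new. The two facts in Section~\ref{sec:stack} are the bracket vector description of the order, due to Ceballos, Padrol and Sarmiento \cite{CPS}, and the duality of \cite{PRV}. We include short proofs, so that nothing is assumed. Our words cut into blocks are a transcription of the arc diagrams of \cite{FH}, and counting by descents is the standard technique for order polynomials \cite[Section~3.15]{Sta}. What appears to be new is the use of the bound on descents, together with duality, to force the formula.

\section{From grid paths to stacks}\label{sec:stack}

We view a word in the letters $N$ and $E$ as a \emph{grid path} from $(0,0)$ with north and east unit steps, and we write $w(y)$ for the number of east steps of a path $w$ at height $y$. The elements of $\Tam(v)$ are the paths that stay weakly above $v$ and end where $v$ ends. For a point $p$ of such a path $w$, let $\horiz_v(p)$ be the distance from $p$ to the rightmost point of $v$ at the same height. Along $w$, this quantity drops by $1$ at each east step, does not drop at a north step, and ends at $0$.

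A \emph{valley} of $w$ is a point $p$ entered by an east step and left by a north step. Let $p'$ be the next point of $w$ with $\horiz_v(p')=\horiz_v(p)$, and write $w=AEBC$, where $B$ is the part of $w$ from $p$ to $p'$. The \emph{rotation} at $p$ replaces $w$ by $ABEC$. We set $w\leq w'$ if $w'$ is reached from $w$ by zero or more rotations, and such a pair $(w,w')$ is an \emph{interval}.

Fix $v$ with $i$ east steps and $j$ north steps, and let $n=i+j$. We name the steps of $v$ by their positions $1,\dots,n$. Let $\cE$ be the set of its east steps and $\cN=\{f_0<\dots<f_{j-1}\}$ the set of its north steps, and put $f_j=n+1$. A path $w\in\Tam(v)$ drives a stack, initially empty, through rounds $y=0,\dots,j$. In round $y$,
\begin{enumerate}
\item we push the east steps of $v$ at height $y$, in increasing order;
\item we pop one entry for each east step of $w$ at height $y$.
\end{enumerate}
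When $w$ is at a point $p$, with the pushes of that round done, the stack has size $\horiz_v(p)$. Thus the elements of $\Tam(v)$ correspond exactly to the ways of choosing the number of pops in each round so that we never pop an empty stack and we finish with an empty one.

For $e\in\cE$, we set $R_w(e)=f_y$ if $e$ is popped in round $y$. The function $R_w$ determines $w$, since it takes the value $f_y$ exactly $w(y)$ times. Functions are compared pointwise.

\begin{lem}[cf.\ \cite{CPS}]\label{lem:order}
For $w,w'\in\Tam(v)$, we have $w\leq w'$ if and only if $R_w\leq R_{w'}$.
\end{lem}
\begin{proof}
Consider the rotation of $w=AEBC$ at a valley $p$, and let $e$ be the entry popped by the displayed step $E$. Along $B$, the size of the stack never falls below its value at $p$, and it returns to that value at $p'$. So $B$ pops exactly the entries that are pushed during $B$. In $ABEC$, these entries come and go on top of $e$, in the same rounds as before, and then $E$ pops $e$. The only effect of the rotation on $R_w$ is therefore to raise $R_w(e)$ to $f_h$, where $h$ is the height of $p'$. This proves the direct implication.

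Conversely, suppose that $R_w\leq R_{w'}$ and $w\neq w'$. Take the least $y$ with $w(y)\neq w'(y)$. We have $y<j$, as both paths have $i$ east steps. The two stacks agree until the pops of round $y$, so $R_w\leq R_{w'}$ forces $w(y)>w'(y)$. Hence the last point $p$ of $w$ at height $y$ is a valley, and the entry $e$ that $w$ pops just before $p$ satisfies $R_{w'}(e)=f_z$ with $z>y$. In the stack of $w'$, the entries pushed in rounds $y+1,\dots,z$ lie above $e$. So $w'$ has popped all of them by the end of round $z$, and so has $w$, because $R_w\leq R_{w'}$. At that moment the stack of $w$ has size at most $\horiz_v(p)$, which means that $p'$ has height at most $z$. Rotating $w$ at $p$ thus increases $R_w$ and preserves the inequality $R_w\leq R_{w'}$. After finitely many such rotations we reach $w'$.
\end{proof}

Let $\overleftarrow{v}$ be the word $v$ reversed, with $N$ and $E$ exchanged.

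\begin{lem}[cf.\ Theorem~2 in \cite{PRV}]\label{lem:dual}
There is an order-reversing isomorphism from $\Tam(v)$ to $\Tam(\overleftarrow{v})$. Consequently, $T_{i,j}=T_{j,i}$.
\end{lem}
\begin{proof}
For $y<j$, let $L_w(f_y)$ be the top entry of the stack at the end of round $y$, or $0$ if the stack is then empty. The entries of the stack always increase from bottom to top. Hence, for all $e\in\cE$ and $f\in\cN$, the pair $(L,R)=(L_w,R_w)$ satisfies
\begin{equation}\label{eq:LR}
L(f)=\max\{e\in\cE : e<f<R(e)\},\qquad R(e)=\min\{f\in\cN : L(f)<e<f\},
\end{equation}
with $\max\emptyset=0$ and $\min\emptyset=n+1$. Conversely, given a solution $(L,R)$ of \eqref{eq:LR}, we pop all entries larger than $L(f_y)$ in each round $y<j$, and we empty the stack in round $j$. The resulting path $w$ has $R_w=R$ by the second equation, and then $L_w=L$ by the first. So $\Tam(v)$ is in bijection with the solutions of \eqref{eq:LR}. For two solutions, the first equation shows that $R\leq R'$ implies $L\leq L'$, and the second shows the converse.

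The reflection $x\mapsto\bar x=n+1-x$ sends the north (resp.\ east) steps of $v$ to the east (resp.\ north) steps of $\overleftarrow{v}$. Setting $\tilde R(\bar f)=\overline{L(f)}$ and $\tilde L(\bar e)=\overline{R(e)}$ exchanges the two equations in \eqref{eq:LR}, so it gives a bijection from the solutions for $v$ to the solutions for $\overleftarrow{v}$. Since $R\leq R'\iff L\leq L'\iff\tilde R\geq\tilde R'$, this bijection reverses the order, by Lemma~\ref{lem:order}.
\end{proof}

\section{From intervals to words}\label{sec:words}

In this section we fix $i\geq1$. We encode a triple $(v,w,w')$ of paths ending at $(i,j)$ by
\begin{equation}\label{eq:word}
a^{v(0)}b^{w(0)}c^{w'(0)}\;\big|\;a^{v(1)}b^{w(1)}c^{w'(1)}\;\big|\;\cdots\;\big|\;a^{v(j)}b^{w(j)}c^{w'(j)}.
\end{equation}
With the order $a<b<c$, this is a bijection onto the words having $i$ copies of each letter, cut by $j$ bars into weakly increasing blocks, which may be empty.

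A word with $i$ copies of each letter, and no bars, is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item The letters $a$ and $b$, read as opening and closing parentheses, form a well-parenthesized word, and so do the letters $a$ and $c$. Each $a$ thus has a partner $b$ and a partner $c$.
\item The partner $b$ of each $a$ comes before its partner $c$.
\end{enumerate}

\begin{prop}\label{prop:word}
The pair $(w,w')$ is an interval of $\Tam(v)$ if and only if the word \eqref{eq:word}, with its bars erased, is admissible.
\end{prop}
\begin{proof}
The letters $a$ are the pushes, the letters $b$ are the pops of $w$, and the letters $c$ are the pops of $w'$. The first condition therefore says that $w,w'\in\Tam(v)$. The partners of a letter $a$ lie in the blocks of the rounds in which $w$ and $w'$ pop that entry. Inside a block every $b$ precedes every $c$, so the second condition says that $R_w\leq R_{w'}$. We conclude by Lemma~\ref{lem:order}.
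\end{proof}

For instance, take $v=ENEN$ and $w'=NENE$. The path $w=NEEN$ gives $a\,|\,abbc\,|\,c$, which is an interval. The path $w=ENNE$ gives $ab\,|\,ac\,|\,bc$, which is not.

The point of Proposition~\ref{prop:word} is that admissibility does not depend on the bars. They are only constrained by the \emph{descents} of the word, that is, its factors $ba$, $ca$ and $cb$.

\begin{lem}\label{lem:descents}
An admissible word has at most $i-1$ descents.
\end{lem}
\begin{proof}
There is no factor $ac$, since these two letters would be partners with no $b$ between them. So two successive letters $b$ delimit a factor of the form $b\,c^ra^s\,b$ with $r,s\geq 0$, which has at most one descent. There are $i-1$ such factors. By the second condition, only letters $a$ precede the first $b$ and only letters $c$ follow the last $b$, so there is no other descent.
\end{proof}

\begin{prop}\label{prop:poly}
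There is a polynomial $P_i$ of degree at most $3i$ such that $P_i(j)=T_{i,j}$ for all integers $j\geq0$, and $P_i(-1)=P_i(-2)=\dots=P_i(-2i-1)=0$.
\end{prop}
\begin{proof}
Take an admissible word with $d$ descents. To cut it into $j+1$ weakly increasing blocks, we put one bar in each descent and distribute the other $j-d$ bars freely among the $3i+1$ gaps, the two ends included. The number of ways to do so is the value at $x=j$ of
\[
\binom{x-d+3i}{3i}=\frac{(x-d+1)(x-d+2)\cdots(x-d+3i)}{(3i)!}.
\]
This holds also for $0\leq j<d$, when both numbers are zero. The roots of this polynomial are the integers from $d-3i$ to $d-1$. As $0\leq d\leq i-1$, they include $-2i-1,\dots,-1$. By Proposition~\ref{prop:word}, we can take for $P_i$ the sum of these polynomials over all admissible words.
\end{proof}

For $i=2$, the admissible words are $aabbcc$, $aabcbc$, $ababcc$ and $abcabc$. Thus $P_2(x)=\binom{x+6}{6}+3\binom{x+5}{6}$, which gives $T_{2,j}=1,10,49$ for $j=0,1,2$.

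\section{Enumeration}

We now prove the two formulas of Theorem~\ref{thm:main}, the first by interpolation and the second by summing the first.

\begin{proof}[Proof of \eqref{eq:refined}]
Let $F(i,j)$ be the right-hand side of \eqref{eq:refined}, which is symmetric in $i$ and $j$. We show by induction on $i$ that $T_{i,j}=F(i,j)$ for all $j\geq 0$. For $i=0$, both sides equal $1$. For $i\geq1$, we have $F(i,j)=Q_i(j)$, where
\[
Q_i(x)=\frac{(x+2)(x+3)\cdots(x+2i+1)\cdot(2x+2)(2x+3)\cdots(2x+i+1)}{(i+1)!\,(2i+1)!}.
\]
This polynomial has degree $3i$. Like $P_i$, it vanishes at $-2i-1,\dots,-1$, the zero at $-1$ coming from the factor $2x+2$. For $0\leq j<i$, Lemma~\ref{lem:dual} and the induction hypothesis give
\[
P_i(j)=T_{i,j}=T_{j,i}=F(j,i)=F(i,j)=Q_i(j).
\]
So $P_i$ and $Q_i$ agree at the $3i+1$ integers from $-2i-1$ to $i-1$, and hence $P_i=Q_i$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:total}]
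Let $\alpha,\beta$ be the roots of $X^2-X-z$, so that $(1-\alpha t)(1-\beta t)=1-t-zt^2$. Taking logarithms and extracting the coefficient of $t^m$, for $m\geq1$, gives the classical Girard--Waring formula
\[
\Lambda_m(z):=\alpha^m+\beta^m=m\sum_{0\leq k\leq m/2}\frac{(m-k-1)!}{k!\,(m-2k)!}\,z^k.
\]
Take $m=2n+3$, so that $\Lambda_m$ has degree $n+1$. For $i,j\geq 0$ with $i+j=n$, we have
\[
[z^{j+1}]\Lambda_m=m\,\frac{(2i+j+1)!}{(j+1)!\,(2i+1)!},
\qquad\text{hence}\qquad
m^2\,T_{i,j}=[z^{i+1}]\Lambda_m\cdot[z^{j+1}]\Lambda_m
\]
by \eqref{eq:refined}. Since $\Lambda_m^2=\Lambda_{2m}+2(-z)^m$ and $m>n+2$, we obtain
\[
\sum_{i+j=n}T_{i,j}=\frac{[z^{n+2}]\Lambda_m^2}{m^2}=\frac{[z^{n+2}]\Lambda_{2m}}{m^2}
=\frac{2}{m}\cdot\frac{(3n+3)!}{(n+2)!\,(2n+2)!}=\frac{2\,(3n+3)!}{(n+2)!\,(2n+3)!}.\qedhere
\]
\end{proof}

\section{Discussion}

The admissible words never had to be counted, and all we used about them is a bound on their descents. Their number comes out as a by-product: comparing the leading coefficients of $P_i$ and $Q_i$ shows that there are $2^i(3i)!/((i+1)!(2i+1)!)$ of them. Words that satisfy only the first condition of admissibility are the Kreweras excursions, which are known to be $2^i$ times as numerous (see \cite{Ber}).

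Our proof establishes the enumeration but is not bijective. For explicit correspondences with non-separable planar maps, and the statistics that they carry, we refer to \cite{FPR,FH}. The proof also depends on summing over all $v$, because this is what allows the bars to move freely. It therefore says nothing about a single lattice $\Tam(v)$. It would be interesting to know whether the $m$-Tamari formula of \cite{BFP}, recently revisited through plane trees in \cite{BLM}, can also be forced by zeros and a symmetry.

\end{document}
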